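\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wo}{\mathbb{W}_1}
\newcommand{\Wh}{\mathbb{W}_h}
\newcommand{\Woh}{\mathbb{W}_{1,h}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vg}{v\cdot\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dM}{\,\mathrm{d}M}
\DeclareMathOperator{\Div}{div}

\title{Uniform convergence of a synthetic iteration for the linearized Boltzmann equation in bounded domains}
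\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synthetic iterations compute steady rarefied gas flows by alternating transport sweeps with solves of
macroscopic equations. Their robustness with respect to the Knudsen number \(\eps\) has been explained
by Fourier analysis, which excludes walls. We formulate a variational synthetic iteration for the
linearized Boltzmann equation with Maxwell boundary conditions, and we prove that on every bounded
Lipschitz domain it contracts by a factor \(r<1\) independent of \(\eps\in(0,1]\). If the boundary is
piecewise \(C^1\), the bound holds for all \(\eps>0\). The result covers hard and soft cutoff potentials
and the BGK and Shakhov models. It also holds for conforming tensor-product discretizations, uniformly
in the mesh size and the velocity resolution. Although the iteration is not self-adjoint, its
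contraction factor is given by a min--max formula. This formula reduces the bound to the existence of a
stable interpolant into the space of local equilibria, which we build from weighted velocity averages.
For the BGK and Shakhov models between parallel diffusely reflecting plates we obtain the explicit value
\(r=1/\sqrt2\).
\end{abstract}

\section{Introduction}\label{sec:intro}

We study iterative solvers for the steady linearized Boltzmann equation in a closed container,
\begin{align}
\vg f+\eps^{-1}\LL f&=q &&\text{in }\Omega\times\R^3,\label{eq:bol}\\
f&=Rf+g &&\text{on }\Gamma_-.\label{eq:bc}
\end{align}
Here \(\Omega\subset\R^3\) is a bounded connected Lipschitz domain with outer normal \(\nn\), and
\(\Gamma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v\cdot\nn(x)>0\}\). The unknown \(f(x,v)\) is the relative
deviation of the gas from the Maxwellian \(M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}\), \(\eps>0\) is the Knudsen number,
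\(\LL\) is the linearized collision operator, and \(R\) maps the trace of \(f\) on \(\Gamma_+\) to the
distribution reflected by the wall. These equations govern slow flows of rarefied gases, for instance in
microdevices and vacuum systems \cite{Cercignani,Sone}.

The conventional solver splits \(\LL=\nu(I-K)\), with a collision frequency \(\nu(v)\), and evaluates \(K\) and
\(R\) at the previous iterate. With \(\sigma=\nu/\eps\), we use this sweep in the form
\begin{equation}\label{eq:sweep}
\begin{aligned}
\vg f^{(n+1/2)}+\sigma f^{(n+1/2)}&=\sigma Kf^{(n)}+q &&\text{in }\Omega\times\R^3,\\
f^{(n+1/2)}&=\tfrac12\big(f^{(n)}+Rf^{(n)}+g\big) &&\text{on }\Gamma_-,
\end{aligned}
\end{equation}
which decouples the velocities. Collisions conserve mass, momentum and energy, so a sweep damps smooth errors
in these quantities only by a factor \(1-O(\eps^2)\) \cite[(2.17)]{SZW}. A synthetic iteration therefore solves
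a system of fluid type for a local equilibrium \(\chi^{(n+1)}\) after each sweep, and continues with
\begin{equation}\label{eq:update}
f^{(n+1)}=f^{(n+1/2)}+\chi^{(n+1)}.
\end{equation}
The model for such methods is diffusion synthetic acceleration (DSA) in neutron transport
\cite{AdamsLarsen}. It was first transferred to unidirectional gas flows, whose macroscopic equation is again
a diffusion equation \cite{VN,WuEtAl}. For general flows, Su et al.\ \cite{SuEtAl} asked whether steady states
can be found within dozens of iterations at every Knudsen number. They introduced the general synthetic
iterative scheme (GSIS), whose macroscopic system is of Navier--Stokes--Fourier type, and gave strong
numerical evidence that the answer is yes.

\paragraph{Convergence theory}
The theoretical support for this answer comes from Fourier analysis. Su, Zhu and Wu \cite{SZW} insert plane
waves into GSIS for the linearized BGK equation and compute the eigenvalues of the amplification matrix. These
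stay below \(0.5\) in modulus once the macroscopic update is relaxed by a factor depending on \(\eps\). Recent
analyses of related schemes also proceed by Fourier modes, see \cite{CaiEtAl} for a moment method applied to a
one-dimensional BGK model and \cite{ShenLiuSu,ZengEtAl} for phonon transport and gas--radiation coupling.
Further accelerated solvers are developed in \cite{DongCai,ZhangCaiWang}.

More is known when there is a single conserved quantity. Schlottbom \cite{Schlottbom} proved that the Fourier
rate of DSA bounds its spectral radius for isotropic scattering in any heterogeneous slab with inflow boundary
conditions, and for the Galerkin discretizations of \cite{PS}. Rates for discontinuous Galerkin
discretizations with optically thick cells are obtained in \cite{Calloo}. The theory of \cite{Schlottbom} uses
that the iteration for the scalar flux is self-adjoint. This property is lost for a gas, because the
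conserved quantities are of both parities in \(v\) and are coupled through the Euler operator.

\paragraph{Walls and boundary treatment}
Most slow rarefied flows are driven or confined by walls. In computations, the way in which the macroscopic
equations are closed at a wall affects both the speed and the stability of the iteration, and several closures
have been proposed \cite{LiuEtAl,ZhangWenWu}. Relaxation is also used to stabilize the scheme near corners
\cite[\S3.1]{SZW}. Plane waves see neither corners nor Knudsen layers, nor the slow convergence that the lagged
reflection in \eqref{eq:sweep} can cause. To our knowledge, no synthetic iteration for
\eqref{eq:bol}--\eqref{eq:bc} has been proved to converge at a rate independent of \(\eps\), even for the BGK
model in a ball.

\paragraph{Approach and main results}
We give such an iteration and such a proof. The correction in \eqref{eq:update} is defined by Galerkin
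projection of a streamline diffusion form of \eqref{eq:bol}--\eqref{eq:bc} onto the local equilibria. This
produces a stabilized Stokes--Fourier system together with its wall conditions, and no parameter has to be
adapted to \(\eps\) or \(\Omega\). The method has the structure of GSIS but is not identical to it
(Remark~\ref{rem:macro}). Let \(G\) and \(G_h\) be the error propagation operators of the continuous and the
discrete iteration. We prove (Theorem~\ref{thm:main}) that, in natural energy norms,
\begin{equation}\label{eq:main}
\|G\|_\star\le r\qquad\text{and}\qquad\|G_h\|_{\star,h}\le r\qquad\text{with }r<1.
\end{equation}
The number \(r\) does not depend on the mesh size, the velocity resolution, or \(\eps\in(0,1]\). For piecewise
\(C^1\) boundaries the whole range \(0<\eps<\infty\) is covered. For flows driven by the motion or the
temperature of the wall, the \(L^2\) error after \(n\) steps is at most \(Cr^n\), with \(C\) independent of
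\(\eps\le1\) (Corollary~\ref{cor:wall}). For plane flows of the BGK and Shakhov models between diffusely
reflecting plates, \eqref{eq:main} holds with \(r=1/\sqrt2\) (Theorem~\ref{thm:slab}).

The strategy is taken from \cite{Schlottbom}. There, a min--max formula turns a bound for the rate into the
task of finding an energy-stable interpolant into the macroscopic subspace, and the interpolant is a weighted
angular average that preserves discrete spaces. Three further steps are needed here. First, we choose the
variational form so that the sweep is nonexpansive in a symmetric energy norm. This gives a min--max formula
without self-adjointness, by an argument related to two-grid theory for nonsymmetric matrices
\cite{Notay,Xu}. Second, in three dimensions no local average has a full gradient in \(L^2\), as already
observed in \cite{Schlottbom}. We use twelve weighted averages whose divergences are controlled, and combine
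them with the Poincar\'e operators of \cite{CM}. Third, we estimate the interpolation error on the wall,
including grazing velocities, by the entropy production of the reflection. Recovering the gradients of the
macroscopic fields from moments is a standard device in kinetic theory \cite{Guo,EGKM,BCMT}, and it has been
combined with inequalities of Ne\v{c}as and Bogovski\u{\i} type in \cite{AAMN,DHHM}.

Section~\ref{sec:var} sets up the variational iteration and its discretization, and Section~\ref{sec:it}
derives the min--max formula and a criterion for the rate. The criterion is verified for general domains in
Section~\ref{sec:main}, and with explicit constants for plane flows in Section~\ref{sec:slab}.
Section~\ref{sec:concl} lists what remains open.

\section{Variational setting}\label{sec:var}

Let \(\mathrm{d}M=M(v)\dd v\). We set
\[
(f,\varphi)=\int_\Omega\int_{\R^3}f\varphi\dM\dd x,\qquad
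\langle f,\varphi\rangle_\pm=\int_{\Gamma_\pm}f\varphi\,|v\cdot\nn|\dM\dd S,
\]
and \(\|f\|_w^2=(wf,f)\), \(|f|_\pm^2=\langle f,f\rangle_\pm\), \(|f|_\Gamma^2=|f|_+^2+|f|_-^2\). The collision
invariants form the space \(\NN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\), and \(P\) is the orthogonal
projection of \(L^2(\nu\dM)\) onto \(\NN\). Our hypotheses on the gas and the wall are the following.

\medskip
\noindent\textbf{(A1)} The function \(\nu\) is positive and continuous, and \(\nu+1/\nu\) grows at most
polynomially. The operator \(K=I-\nu^{-1}\LL\) is self-adjoint on \(L^2(\nu\dM)\), and for some \(\gamma\in(0,1]\)
and all \(h\in L^2(\nu\dM)\),
\[
\gamma\int\nu\,(h-Ph)^2\dM\le\int h\,\LL h\dM\le(2-\gamma)\int\nu\,(h-Ph)^2\dM .
\]
\textbf{(A2)} \(R\) acts pointwise in \(x\) and measurably. For almost every \(x\) it is a linear map between the
spaces \(L^2(|v\cdot\nn|\dM)\) over the half-spaces \(v\cdot\nn>0\) and \(v\cdot\nn<0\), and \(R1=1\). It maps
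functions with mean zero to functions with mean zero, and on these its norm is at most \(\beta<1\).
\medskip

Condition (A1) says that \(K\) is the identity on \(\NN\) and has norm at most \(1-\gamma\) on the orthogonal
complement of \(\NN\).

\begin{remark}\label{rem:examples}
With \(\nu=1\), (A1) holds for the BGK model with \(\gamma=1\), and for the Shakhov model with Prandtl number
\(2/3\) with \(\gamma=2/3\). For the Boltzmann operator with kernel \(B=|v-v_*|^\kappa B_0(\cos\vartheta)\), where
\(-3<\kappa\le1\) and \(B_0\) is bounded above and away from zero,
\[
\int h\,\LL h\dM=\tfrac14\iiint B\,(h+h_*-h'-h_*')^2\dd\omega\dM_*\dM\le4\int\nu_Bh^2\dM,
\]
where \(\nu_B=\iint B\dd\omega\dM_*\). The lower bound in (A1) is the coercivity estimate of \cite{Mouhot}. Hence
\(\nu=3\nu_B\) is admissible. For hard spheres the usual choice \(\nu=\nu_B\) is admissible as well. Indeed, \(B\)
then does not depend on \(\omega\), so averaging over \(\omega\) is an orthogonal projection, and the quadratic form
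is at most \(\frac12\iiint B(h+h_*)^2\le2\int\nu_Bh^2\dM\). The last inequality is strict unless \(h\) is constant,
and \(K\) is compact \cite{Cercignani}, so the spectrum of \(K\) stays away from \(-1\).

Maxwell's boundary condition with accommodation coefficient \(\alpha(x)\in[\alpha_0,1]\), \(\alpha_0>0\),
satisfies (A2) with \(\beta=1-\alpha_0\).
\end{remark}

\paragraph{Streamline diffusion formulation}
Let \(\W\) be the Hilbert space of functions \(f\) for which
\begin{equation}\label{eq:energy}
\|f\|_b^2=\|f\|_\sigma^2+\|\vg f\|_{1/\sigma}^2+|f|_\Gamma^2
\end{equation}
is finite, and let \(b\) be its inner product. We write \(\BB f=f+\sigma^{-1}\vg f\). Green's formula
\begin{equation}\label{eq:green}
(\vg f,\varphi)+(f,\vg\varphi)=\langle f,\varphi\rangle_+-\langle f,\varphi\rangle_-
\end{equation}
holds on \(\W\), and every pair \((s,h)\) with \(\|s\|_\sigma+|h|_-<\infty\) equals \((\BB f,f|_{\Gamma_-})\) for exactly
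one \(f\in\W\). These standard facts \cite{Agoshkov} reduce to statements about ordinary differential equations,
since by the area formula almost every line parallel to \(v\) meets \(\Omega\) in finitely many intervals. By
\eqref{eq:green},
\begin{equation}\label{eq:b}
b(f,\varphi)=(\sigma\BB f,\BB\varphi)+2\langle f,\varphi\rangle_- .
\end{equation}
For data with \(\|q\|_{1/\nu}+|g|_-<\infty\) we define
\[
k(f,\varphi)=(\sigma Kf,\BB\varphi)+\langle f+Rf,\varphi\rangle_-,\qquad
\ell(\varphi)=(q,\BB\varphi)+\langle g,\varphi\rangle_-,
\]
and \(a=b-k\), that is,
\[
a(f,\varphi)=(\vg f+\eps^{-1}\LL f,\BB\varphi)+\langle f-Rf,\varphi\rangle_- .
\]
Since \(\BB\varphi\) and \(\varphi|_{\Gamma_-}\) can be prescribed independently, \(f\in\W\) solves
\eqref{eq:bol}--\eqref{eq:bc} if and only if
\begin{equation}\label{eq:weak}
a(f,\varphi)=\ell(\varphi)\qquad\text{for all }\varphi\in\W .
\end{equation}
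The test function \(\BB\varphi\) is that of the self-adjoint angular flux method in neutron transport
\cite{MorelMcGhee}. By (A1), (A2) and \eqref{eq:green}, \(a(1,\cdot)=a(\cdot,1)=0\). We therefore assume the mass
balance \(\ell(1)=0\) and normalize solutions by \((f,1)=0\). Lemma~\ref{lem:coercive}, whose proof does not involve
the iteration, shows that \(a\) is coercive on \(\{f\in\W:(f,1)=0\}\). Thus \eqref{eq:weak}, and its restriction to
any closed subspace containing the constants, has a unique normalized solution.

\paragraph{The synthetic iteration in variational form}
The correction is sought in the \emph{macroscopic subspace}
\[
\Wo=\{\chi\in\W:\ \chi=P\chi\}.
\]
It contains \(H^1(\Omega;\NN)\), and Lemma~\ref{lem:space} implies that the two spaces coincide.

\begin{algo}\label{alg}
Given \(f^{(n)}\in\W\), compute \(f^{(n+1/2)}\in\W\) and \(\chi^{(n+1)}\in\Wo\) from
\begin{align}
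b(f^{(n+1/2)},\varphi)&=k(f^{(n)},\varphi)+\ell(\varphi)&&\text{for all }\varphi\in\W,\label{eq:half}\\
a(\chi^{(n+1)},\xi)&=\ell(\xi)-a(f^{(n+1/2)},\xi)&&\text{for all }\xi\in\Wo.\label{eq:corr}
\end{align}
Set \(f^{(n+1)}=f^{(n+1/2)}+\chi^{(n+1)}\), where the free constant in \(\chi^{(n+1)}\) is fixed by
\((f^{(n+1)},1)=0\).
\end{algo}

\begin{remark}\label{rem:macro}
By \eqref{eq:b}, step \eqref{eq:half} is the sweep \eqref{eq:sweep}. Step \eqref{eq:corr} is a system of five
second-order equations in \(\Omega\). For \(\nu=1\) and \(\chi=p+u\cdot v+\theta(|v|^2-5)/2\), with \(\chi'\) written
in the same way and \(\nabla^s\) the symmetric gradient,
\begin{multline*}
a(\chi,\chi')=\int_\Omega\big(u'\cdot\nabla p+p'\Div u\big)\dd x+\langle\chi-R\chi,\chi'\rangle_-\\
+\eps\int_\Omega\big(2\nabla^su:\nabla^su'+\Div u\Div u'+\tfrac52\nabla\theta\cdot\nabla\theta'
+\nabla p\cdot\nabla p'\big)\dd x .
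\end{multline*}
This is the Stokes--Fourier system with the viscosity and heat conductivity of the BGK model, and with a pressure
diffusion as in \cite{BP} and in the quasi-gas-dynamic equations \cite{Elizarova}. The boundary term supplies
slip and jump conditions. The differences from GSIS \cite{SuEtAl,SZW} are the pressure diffusion, the wall
closure, the fixed average in the boundary condition of \eqref{eq:sweep}, and the absence of a relaxation factor
in \eqref{eq:update}. For general \(\nu\), the coefficients in \eqref{eq:corr} are moments of \(1/\nu\) and need not
be the Chapman--Enskog coefficients. This has no effect on the fixed point, which solves
\eqref{eq:bol}--\eqref{eq:bc}.
\end{remark}

\paragraph{Discretization}
Let \(Q_N\subset L^2((\nu+|v|^2/\nu)\dM)\) be any finite dimensional space containing \(\NN\). Let
\(V_h\subset H^1(\Omega)\) be a finite dimensional space containing the affine functions, and suppose that there is
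a linear projection \(I_h\) of \(L^2(\Omega)\) onto \(V_h\) with
\begin{equation}\label{eq:Ih}
\|I_hw\|_{L^2}\le C_I\|w\|_{L^2},\qquad\|I_hw\|_{H^1}\le C_I\|w\|_{H^1}.
\end{equation}
For Lagrange elements on a shape-regular simplicial mesh of a Lipschitz polyhedron, the averaging
quasi-interpolant of \cite{EG} satisfies \eqref{eq:Ih}, with \(C_I\) depending only on the shape regularity and the
polynomial degree. The mesh may be graded and may contain cells of any size relative to \(\eps\). The discrete
iteration is Algorithm~\ref{alg} on the spaces
\[
\Wh=V_h\otimes Q_N\subset\W,\qquad\Woh=V_h\otimes\NN\subset\Wo,
\]
and its fixed point is the Galerkin solution of \eqref{eq:weak} in \(\Wh\). If \(Q_N\) consists of discontinuous
piecewise polynomials, \eqref{eq:half} splits into one symmetric positive definite problem per velocity cell.

Below, \(X\lesssim Y\) means \(X\le CY\) with \(C\) depending only on \(\Omega\), \(\nu\), \(\gamma\), \(\beta\) and, in the
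discrete case, \(C_I\).

\section{Analysis of the synthetic iteration}\label{sec:it}

Let \(S:\W\to\W\) be the sweep without data, so that \(b(Sf,\varphi)=k(f,\varphi)\) for all \(\varphi\in\W\). We measure
its effect by the \emph{dissipation}
\[
D(f)=\|f\|_b^2-\|Sf\|_b^2 .
\]
For \(f\in\W\) and \(x\in\partial\Omega\), let \(\bar f(x)\) be the mean of \(f(x,\cdot)\) over \(\{v\cdot\nn>0\}\) with
respect to \(|v\cdot\nn|\dM\). We regard \(\bar f\) as a function on \(\Gamma_+\cup\Gamma_-\) that is independent of \(v\).

\begin{lemma}\label{lem:D}
For every \(\eps>0\) and \(f\in\W\),
\begin{equation}\label{eq:D}
D(f)=\big(\|f\|_\sigma^2-\|Kf\|_\sigma^2\big)+\|\vg f\|_{1/\sigma}^2
+\big(|f|_+^2-|Rf|_-^2\big)+\tfrac12|f-Rf|_-^2 ,
\end{equation}
and each of the four terms is nonnegative. Moreover,
\begin{equation}\label{eq:Dlow}
\|f-Pf\|_\sigma^2+\|\vg f\|_{1/\sigma}^2+|f-\bar f|_\Gamma^2\lesssim D(f)\le2a(f,f).
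\end{equation}
\end{lemma}

\begin{proof}
We have \(\BB Sf=Kf\), and \(Sf=\frac12(f+Rf)\) on \(\Gamma_-\). Hence \eqref{eq:b} gives
\(\|Sf\|_b^2=\|Kf\|_\sigma^2+\frac12|f+Rf|_-^2\). Subtracting this from \eqref{eq:energy} and using
\(\frac12|f+Rf|_-^2=|f|_-^2+|Rf|_-^2-\frac12|f-Rf|_-^2\) yields \eqref{eq:D}. By (A1),
\begin{equation}\label{eq:Kgap}
\|f\|_\sigma^2-\|Kf\|_\sigma^2\ge\gamma(2-\gamma)\|f-Pf\|_\sigma^2 .
\end{equation}
By (A2), the decompositions \(f=\bar f+(f-\bar f)\) on \(\Gamma_+\) and \(Rf=\bar f+R(f-\bar f)\) on \(\Gamma_-\) are
orthogonal, and \(|\bar f|_+=|\bar f|_-\) because \(\int v\dM=0\). Therefore
\[
|f|_+^2-|Rf|_-^2\ge(1-\beta^2)|f-\bar f|_+^2,\qquad|f-\bar f|_-\le|f-Rf|_-+\beta|f-\bar f|_+ .
\]
This proves the first inequality in \eqref{eq:Dlow}. The second follows from
\(2a(f,f)=2b(f-Sf,f)=D(f)+\|f-Sf\|_b^2\).
\end{proof}

The correction step projects the error along \(\Wo\) onto the closed subspace
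\[
Z=\{z\in\W:\ (z,1)=0,\ a(z,\xi)=0\text{ for all }\xi\in\Wo\},
\]
and \(\W=Z\oplus\Wo\) by coercivity. If \(f\) is the solution of \eqref{eq:weak}, the errors \(e^{(n)}=f-f^{(n)}\)
thus satisfy
\begin{equation}\label{eq:G}
e^{(n+1)}=Ge^{(n)},\qquad\text{where }Ge\in Z\text{ and }Ge-Se\in\Wo .
\end{equation}
In particular \(e^{(n)}\in Z\) for \(n\ge1\). We put
\[
\|z\|_\star=\min_{\chi\in\Wo}\|z-\chi\|_b .
\]
For fixed \(\eps\), this is a norm on \(Z\) equivalent to \(\|\cdot\|_b\). By \(\|G\|_\star\) we mean the corresponding
operator norm of \(G\) on \(Z\). It bounds the spectral radius of \(G\).

Since \(a\) is not symmetric, the correction is an oblique projection and may increase \(\|\cdot\|_b\). The next
lemma shows that the dissipation of the sweep is nevertheless retained in full. For related statements about
matrices, see \cite{Notay,Xu}.

\begin{lemma}\label{lem:minmax}
For all \(z\in Z\),
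\begin{equation}\label{eq:id}
\|Gz\|_\star^2=\|z\|_\star^2-D(z).
\end{equation}
Consequently,
\[
1-\|G\|_\star^2=\inf_{0\ne z\in Z}\ \max_{\chi\in\Wo}\frac{D(z)}{\|z-\chi\|_b^2}.
\]
\end{lemma}

\begin{proof}
For \(\xi\in\Wo\) we have \(b(z-Sz,\xi)=a(z,\xi)=0\). Hence \(z\) and \(Sz\) have the same \(b\)-orthogonal projection
\(\eta\) onto \(\Wo\), and
\[
\|z\|_\star^2=\|z\|_b^2-\|\eta\|_b^2,\qquad\|Sz\|_\star^2=\|Sz\|_b^2-\|\eta\|_b^2 .
\]
By \eqref{eq:G}, \(\|Gz\|_\star=\|Sz\|_\star\), and \eqref{eq:id} follows by subtraction. Dividing by
\(\|z\|_\star^2\) and taking the supremum over \(z\) gives the second claim.
\end{proof}

\subsection{A criterion for the rate}

Enlarging \(Z\) to \(\W\) in the min--max formula gives a condition in which the nonsymmetric form \(a\) no longer
appears.

\begin{lemma}\label{lem:crit}
Let \(C_\star\ge1\). Suppose that every \(f\in\W\) admits \(\chi\in\Wo\) with
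\begin{equation}\label{eq:crit}
\|f-\chi\|_b^2\le C_\star\,D(f).
\end{equation}
Then \(\|G\|_\star\le(1-1/C_\star)^{1/2}\), and \(D(z)\le\|z\|_\star^2\le C_\star D(z)\) for \(z\in Z\).
\end{lemma}

\begin{proof}
Condition \eqref{eq:crit} says that \(\|f\|_\star^2\le C_\star D(f)\). The other assertions follow from \eqref{eq:id}.
\end{proof}

Define \(S_h\), \(Z_h\), \(G_h\) and \(\|\cdot\|_{\star,h}\) in the same way from \(\Wh\) and \(\Woh\).

\begin{proposition}\label{prop:disc}
Suppose that every \(f\in\Wh\) admits \(\chi\in\Woh\) with \eqref{eq:crit}. Then
\(\|G_h\|_{\star,h}\le(1-1/C_\star)^{1/2}\), and \(D(z)\le\|z\|_{\star,h}^2\le C_\star D(z)\) for \(z\in Z_h\).
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:minmax} gives \eqref{eq:id} on \(Z_h\) with \(D_h(z)=\|z\|_b^2-\|S_hz\|_b^2\) in place of
\(D(z)\). Since \(S_hz\) is the \(b\)-orthogonal projection of \(Sz\) onto \(\Wh\), we have \(D_h(z)\ge D(z)\). Now argue
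as in Lemma~\ref{lem:crit}.
\end{proof}

\section{The main result}\label{sec:main}

The choice \(\chi=Pf\) is not available in \eqref{eq:crit}, because \(Pf\) need not belong to \(H^1\). Weighted
velocity averages identify the part of \(Pf\) that has to be removed. They serve only in the proof and are not
computed by the algorithm.

We identify a function \(U=\varrho+u\cdot v+\theta|v|^2\) with its coefficients \((\varrho,u,\theta)\), which are
functions of \(x\). By (A1) and the trace theorem,
\begin{equation}\label{eq:Unorm}
\|U\|_{L^2}\lesssim\|U\|_\nu\lesssim\|U\|_{L^2},\qquad\|\vg U\|_{1/\nu}+|U|_\Gamma\lesssim\|U\|_{H^1}.
\end{equation}
Let \(p_1,\dots,p_{12}\) be the linearly independent polynomials \(v_i\), \(v_iv_l\) (\(i\le l\)) and \(v_i|v|^2\). Then
\begin{equation}\label{eq:E}
\vg U=\sum_{j=1}^{12}(\EE U)_j\,p_j ,
\end{equation}
where the vector \(\EE U\) lists the entries of \(\nabla\varrho\), \(\nabla^su\) and \(\nabla\theta\), the off-diagonal
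entries of \(\nabla^su\) being doubled. The kernel of \(\EE\) consists of those \(U\) for which \(\varrho\) and \(\theta\) are
constant and \(u\) is an infinitesimal rigid motion.

The Gram matrix of the \(p_j\) on the unit ball is invertible. Hence there are bounded weights \(w_j(v)\), supported
in that ball, with \(\int w_jp_l\dM=\delta_{jl}\). They define the vector-valued averages
\[
\Lambda_jf=\int_{\R^3}w_j(v)\,v\,f(\cdot,v)\dM,\qquad j=1,\dots,12 .
\]

\begin{lemma}\label{lem:avg}
For \(f\in\W\), let \(F_j=\Div\Lambda_jf\) and \(H_j=\Lambda_j(f-Pf)\). Then
\[
(\EE Pf)_j=F_j-\Div H_j,\qquad\|F\|_{L^2}^2\lesssim\eps^{-1}D(f),\qquad\|H\|_{L^2}^2\lesssim\eps D(f).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:E} and the choice of the weights, \(\Div\Lambda_jPf=(\EE Pf)_j\) in the sense of distributions, which
gives the identity. Since \(F_j=\int w_j\,\vg f\dM\), the Cauchy--Schwarz inequality yields
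\(\|F\|_{L^2}\lesssim\|\vg f\|_{1/\nu}\), and likewise \(\|H\|_{L^2}\lesssim\|f-Pf\|_\nu\). The bounds follow from
\eqref{eq:Dlow} and \(\sigma=\nu/\eps\).
\end{proof}

\subsection{The interpolant}

We use the following result of Costabel and McIntosh \cite[\S3.2 and Cor.~3.4]{CM}, in which \(H^s(O)\) denotes the
space of restrictions to \(O\) of elements of \(H^s(\R^3)\). Let \(O\) be a bounded domain that is starlike with respect
to a ball, and let \(\psi\) be a test function supported in this ball with integral one. Then there is a linear
operator \(\mathsf J_O\), bounded from \(H^s(O)^3\) to \(H^{s+1}(O)\) for every \(s\in\R\), such that
\(w=\mathsf J_O\nabla w+\int\psi w\) for all \(w\in H^s(O)\).

\begin{lemma}\label{lem:space}
Let \(U\in L^2(\Omega;\NN)\) satisfy \((\EE U)_j=F_j-\Div H_j\) with \(F,H\in L^2\). Then there are \(U_0\in\ker\EE\) and
\(\chi\in H^1(\Omega;\NN)\) such that
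\begin{equation}\label{eq:space}
\|U-\chi\|_{L^2}\lesssim\|H\|_{L^2},\qquad\|\chi-U_0\|_{H^1}\lesssim\|F\|_{L^2}+\|H\|_{L^2}.
\end{equation}
If \(U\in\Woh\), then \(\chi\) can be chosen in \(\Woh\).
\end{lemma}

\begin{proof}
Cover \(\overline\Omega\) by finitely many open sets whose intersections with \(\Omega\) are starlike with respect to
balls. Multiplying the local representations by a subordinate smooth partition of unity and adding them gives
\begin{equation}\label{eq:rep}
w=\mathsf J\nabla w+\mathsf Nw\qquad\text{for }w\in H^s(\Omega),\ s\in\R .
\end{equation}
Here \(\mathsf J:H^s(\Omega)^3\to H^{s+1}(\Omega)\) is bounded, and \(\mathsf N\) is bounded on every \(H^s(\Omega)\) with
a finite dimensional range of smooth functions.

We apply \eqref{eq:rep} to \(\varrho\), \(\theta\) and \(u_i\), and then once more to the derivatives \(\partial_ju_i\) that
occur in the formula for \(u_i\). The resulting second derivatives are
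\[
\partial_l\partial_ju_i=\partial_l(\nabla^su)_{ij}+\partial_j(\nabla^su)_{il}-\partial_i(\nabla^su)_{jl}.
\]
This yields
\begin{equation}\label{eq:rep2}
U=\mathsf T\EE U+\mathsf CU\qquad\text{for all }U\in L^2(\Omega;\NN),
\end{equation}
where \(\mathsf T:H^s\to H^{s+1}\) is bounded for \(s\in\{-1,0\}\), and \(\mathsf C:L^2\to H^1\), which collects the terms
containing \(\mathsf N\), is bounded. In particular
\(\|U\|_{L^2}\lesssim\|\EE U\|_{H^{-1}}+\|\mathsf CU\|_{L^2}\), and \(\mathsf C\) is compact on \(L^2\). By the
Peetre--Tartar lemma, the \(L^2\)-orthogonal projection \(U_0\) of \(U\) onto \(\ker\EE\) satisfies
\[
\|U-U_0\|_{L^2}\lesssim\|\EE U\|_{H^{-1}}\lesssim\|F\|_{L^2}+\|H\|_{L^2}.
\]
Set \(\chi=U_0+\mathsf TF+\mathsf C(U-U_0)\). Then the second bound in \eqref{eq:space} holds. Applying
\eqref{eq:rep2} to \(U-U_0\) gives \(U-\chi=-\mathsf T\Div H\), and hence the first bound.

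If \(U\in\Woh\), we apply \(I_h\) to the coefficients of \(\chi\). The coefficients of \(U_0\) are affine, so
\(U-I_h\chi=I_h(U-\chi)\) and \(I_h\chi-U_0=I_h(\chi-U_0)\). By \eqref{eq:Ih}, \(I_h\chi\) also satisfies \eqref{eq:space}.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let \(\eps\le1\) and \(f\in\W\). There are \(\chi\in H^1(\Omega;\NN)\) and \(U_0\in\ker\EE\) with
\begin{equation}\label{eq:bulk}
\|f-\chi\|_\sigma^2+\|\vg(f-\chi)\|_{1/\sigma}^2+\eps\|\chi-U_0\|_{H^1}^2\lesssim D(f).
\end{equation}
For \(f\in\Wh\) one can take \(\chi\in\Woh\).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:space} to \(U=Pf\), with \(F\) and \(H\) from Lemma~\ref{lem:avg}. Note that \(P\) maps \(\Wh\) into
\(\Woh\). We obtain \(\|Pf-\chi\|_{L^2}^2\lesssim\eps D(f)\) and, as \(\eps\le1\),
\(\|\chi-U_0\|_{H^1}^2\lesssim\eps^{-1}D(f)\). Since \(\vg U_0=0\), \eqref{eq:Unorm} gives
\[
\|Pf-\chi\|_\sigma^2\lesssim D(f),\qquad
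\|\vg\chi\|_{1/\sigma}^2=\eps\|\vg(\chi-U_0)\|_{1/\nu}^2\lesssim D(f).
\]
Together with \eqref{eq:Dlow}, this proves \eqref{eq:bulk}.
\end{proof}

\subsection{The estimate on the wall}

The first two terms of \eqref{eq:energy} do not control the third, because of grazing velocities. They do control
the trace on a set of uniformly transversal velocities. This is enough, since \(f\) is close to \(\bar f\) on the wall
and an element of \(\NN\) is determined by its values on a ball.

As \(\Omega\) is Lipschitz, there are finitely many test functions \(\zeta_j\) on \(\R^3\) with \(\sum_j\zeta_j^2\ge1\) on
\(\partial\Omega\), unit vectors \(d_j\), and a constant \(c_0>0\) such that \(\nn\cdot d_j\ge2c_0\) almost everywhere on
\(\partial\Omega\cap\operatorname{supp}\zeta_j\). Let \(E_j\) be the ball in velocity space with center \(d_j\) and radius
\(c_0\). For these boundary points, \(v\cdot\nn\ge c_0\) on \(E_j\). All norms on \(\NN\) are equivalent, so for
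\(\eta\in\NN\), with \(|\eta|\) the Euclidean norm of its coefficients,
\begin{equation}\label{eq:cone}
\int_{\R^3}\eta^2|v\cdot\nn|\dM\lesssim|\eta|^2\lesssim\int_{E_j}\eta^2\,v\cdot\nn\dM
\qquad\text{a.e.\ on }\partial\Omega\cap\operatorname{supp}\zeta_j .
\end{equation}

\begin{lemma}\label{lem:wall}
Let \(\eps\le1\), and let \(f\) and \(\chi\) be as in Lemma~\ref{lem:bulk}. Then
\[
|\chi-\bar f|_\Gamma^2+|f-\chi|_\Gamma^2\lesssim D(f).
\]
\end{lemma}

\begin{proof}
Put \(z=f-\chi\). Green's formula \eqref{eq:green} for \(\zeta_j(x)\mathbf 1_{E_j}(v)z\in\W\) gives
\begin{align*}
\int_{\partial\Omega}\int_{E_j}\zeta_j^2z^2\,v\cdot\nn\dM\dd S
&=2\int_\Omega\int_{E_j}\big(\zeta_j^2\,z\,\vg z+z^2\zeta_j\,\vg\zeta_j\big)\dM\dd x\\
&\lesssim\|z\|_\sigma\|\vg z\|_{1/\sigma}+\eps\|z\|_\sigma^2\lesssim D(f),
\end{align*}
by \eqref{eq:bulk}. For almost every \(x\in\partial\Omega\), the function \(\chi(x,\cdot)-\bar f(x)\) lies in \(\NN\), and
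it equals \((f-\bar f)-z\). Hence \eqref{eq:cone} and \eqref{eq:Dlow} yield
\[
|\chi-\bar f|_\Gamma^2\lesssim\sum_j\int_{\partial\Omega}\int_{E_j}\zeta_j^2
\big((f-\bar f)^2+z^2\big)\,v\cdot\nn\dM\dd S\lesssim D(f).
\]
Finally, \(|z|_\Gamma\le|f-\bar f|_\Gamma+|\chi-\bar f|_\Gamma\).
\end{proof}

The same estimates give the coercivity announced in Section~\ref{sec:var}.

\begin{lemma}\label{lem:coercive}
Let \(\eps>0\), \(f\in\W\) and \((f,1)=0\). Then
\begin{equation}\label{eq:coercive}
\min(\eps,\eps^{-1})\big(\|f\|_\nu^2+|f|_\Gamma^2\big)\lesssim D(f).
\end{equation}
In particular, for each \(\eps>0\) the form \(a\) is coercive on \(\{f\in\W:(f,1)=0\}\).
\end{lemma}

\begin{proof}
Let first \(\eps\le1\), and take \(\chi\) and \(U_0=\varrho_0+u_0\cdot v+\theta_0|v|^2\) from Lemma~\ref{lem:bulk}. By
\eqref{eq:Unorm}, \eqref{eq:bulk} and Lemma~\ref{lem:wall}, \(|U_0-\bar f|_\Gamma^2\lesssim\eps^{-1}D(f)\). Since \(\bar f\)
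does not depend on \(v\), \eqref{eq:cone} gives
\(\|u_0\|_{L^2(\partial\Omega)}^2+\theta_0^2\lesssim\eps^{-1}D(f)\). A nonzero rigid motion vanishes at most on a
line, so \(\|\cdot\|_{L^2(\partial\Omega)}\) is a norm on the finite dimensional space of rigid motions. It follows that
\(\|\chi-\varrho_0\|_{H^1}^2\lesssim\eps^{-1}D(f)\). Using \eqref{eq:bulk} and Lemma~\ref{lem:wall} again,
\[
\|f-\varrho_0\|_\nu^2+|f-\varrho_0|_\Gamma^2\lesssim\eps^{-1}D(f).
\]
Moreover \(|\varrho_0|\,|\Omega|=|(f-\varrho_0,1)|\lesssim\|f-\varrho_0\|_\nu\), and \eqref{eq:coercive} follows. For
\(\eps>1\), \eqref{eq:D} shows that \(\eps D(f)\) is at least the dissipation for \(\eps=1\), which gives
\eqref{eq:coercive} in this case too. Coercivity follows from \eqref{eq:coercive} and \eqref{eq:Dlow}.
\end{proof}

\subsection{Large Knudsen numbers}

For \(\eps>1\) the convergence is governed by the exchange of molecules between different parts of the wall. Here we
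add a mild hypothesis, which holds for piecewise \(C^1\) boundaries and in particular for Lipschitz polyhedra.

\medskip
\noindent\textbf{(A3)} \(\partial\Omega\) is of class \(C^1\) on a relatively open subset of full surface measure.
\medskip

For \(x\in\partial\Omega\) and a unit vector \(\omega\) with \(\omega\cdot\nn(x)<0\), let \(y(x,\omega)\) be the first point at
which the ray from \(x\) in direction \(\omega\) meets \(\partial\Omega\) again. Consider the Markov chain that jumps from
\(x\) to \(y(x,\omega)\), with \(\omega\) drawn from the density \(\pi^{-1}|\omega\cdot\nn|\). Under (A3), this chain is
reversible with respect to the normalized surface measure, and it converges to this measure in total variation at
a geometric rate that is uniform in the starting point \cite[Thm.~2.1]{CPSV}.

Let \(T\) be its transition operator and \(\Pi\) the mean value over \(\partial\Omega\). Then the norm of \(T^m-\Pi\) is at
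most \(C\lambda^m\), with \(\lambda<1\), on \(L^\infty\), on \(L^1\) by symmetry, and on \(L^2\) by interpolation. As \(T\) is
self-adjoint, \(\|T-\Pi\|_{L^2\to L^2}\le\lambda\). Consequently, for \(w\in L^2(\partial\Omega)\),
\begin{equation}\label{eq:gap}
\|w-\Pi w\|_{L^2(\partial\Omega)}^2\lesssim
\int_{\partial\Omega}\int_{\omega\cdot\nn<0}|w(y(x,\omega))-w(x)|^2\,|\omega\cdot\nn|\dd\omega\dd S ,
\end{equation}
because the right-hand side equals \(2\pi\int_{\partial\Omega}w\,(I-T)w\dd S\).

\begin{lemma}\label{lem:large}
Assume (A3) and \(\eps\ge1\). For \(f\in\W\), the constant \(c=\Pi\bar f\) satisfies \(\|f-c\|_b^2\lesssim D(f)\).
\end{lemma}

\begin{proof}
Let \(E=\{1\le|v|\le2\}\). For \((x,v)\in\Gamma_-\) with \(v\in E\), let \(\tau\le\operatorname{diam}\Omega\) be the time at
which \(x+tv\) reaches \(y(x,v/|v|)\). For \(0\le t\le\tau\),
\begin{equation}\label{eq:chord}
|f(x+tv,v)-f(x,v)|^2\le\tau\int_0^\tau|\vg f(x+sv,v)|^2\dd s .
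\end{equation}
The map \((x,s)\mapsto x+sv\) sends \(|v\cdot\nn|\dd S\dd s\) to Lebesgue measure on \(\Omega\). Hence the integral of the
right-hand side over \(\{(x,v)\in\Gamma_-:v\in E\}\) with respect to \(|v\cdot\nn|\dM\dd S\) is
\(\lesssim\|\vg f\|_{1/\nu}^2\le D(f)\), where we used \(\eps\ge1\).

Take \(t=\tau\). The map \((x,v)\mapsto(x+\tau v,v)\) from \(\Gamma_-\) to \(\Gamma_+\) preserves the boundary measure, so by
\eqref{eq:Dlow} we may replace \(f\) by \(\bar f\) at both ends, at the cost of an error \(\lesssim D(f)\). In polar
coordinates for \(v\), this bounds the right-hand side of \eqref{eq:gap} for \(w=\bar f\) by a multiple of \(D(f)\).
Therefore \(|f-c|_\Gamma^2\lesssim D(f)\).

Integrating \eqref{eq:chord} also over \(t\) now gives \(\int_\Omega\int_E(f-c)^2\dM\dd x\lesssim D(f)\). By equivalence
of norms on \(\NN\),
\[
\|Pf-c\|_\nu^2\lesssim\int_\Omega\int_E(Pf-c)^2\dM\dd x\lesssim D(f)+\|f-Pf\|_\nu^2 .
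\]
Dividing by \(\eps\ge1\) and using \eqref{eq:Dlow} yields \(\|f-c\|_\sigma^2\lesssim D(f)\). The remaining term in
\(\|f-c\|_b^2\) is \(\|\vg f\|_{1/\sigma}^2\le D(f)\).
\end{proof}

\subsection{The uniform rate}

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). There is \(r<1\), depending only on \(\Omega\), \(\nu\), \(\gamma\), \(\beta\) and, in the discrete case,
\(C_I\), such that
\[
\|G\|_\star\le r\qquad\text{and}\qquad\|G_h\|_{\star,h}\le r
\]
for all \(\eps\in(0,1]\). If (A3) holds, the same is true for all \(\eps\in(0,\infty)\). In either case, the errors of
the continuous and of the discrete iteration satisfy, for every initial guess and \(n\ge1\),
\begin{equation}\label{eq:decay}
\min(\eps,\eps^{-1})\|e^{(n)}\|_\nu^2\lesssim D(e^{(n)})\lesssim r^{2(n-1)}D(e^{(1)}).
\end{equation}
\end{theorem}

\begin{proof}
For \(\eps\le1\), Lemmas~\ref{lem:bulk} and~\ref{lem:wall} give \eqref{eq:crit} with \(C_\star\lesssim1\), and with
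\(\chi\in\Woh\) if \(f\in\Wh\). For \(\eps\ge1\), Lemma~\ref{lem:large} gives \eqref{eq:crit} with a constant \(\chi\), which
belongs to \(\Woh\). Lemma~\ref{lem:crit} and Proposition~\ref{prop:disc} yield the bounds with
\(r=(1-1/C_\star)^{1/2}\), as well as the second inequality in \eqref{eq:decay}. The first is \eqref{eq:coercive}.
\end{proof}

The factor \(\eps\) in \eqref{eq:decay} disappears for flows driven by the wall. Let
\begin{equation}\label{eq:walldata}
q=0,\qquad g=\chi_w-R\chi_w,\qquad\chi_w=u_w\cdot v+\theta_w\,\frac{|v|^2-5}{2},
\end{equation}
with \(u_w,\theta_w\in H^1\) and \(\Div u_w=0\). For Maxwell's condition and \(u_w\cdot\nn=0\), these are the data of a wall
whose velocity and temperature perturbation are the traces of \(u_w\) and \(\theta_w\).

\begin{corollary}\label{cor:wall}
Assume (A1), (A2), \eqref{eq:walldata} and \(\eps\le1\). Let \(f^{(0)}\in\Wo\) be the normalized solution of
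\(a(f^{(0)},\xi)=\ell(\xi)\) for all \(\xi\in\Wo\). Then, for all \(n\ge0\),
\[
\|e^{(n)}\|_\nu+\|\vg e^{(n)}\|_{1/\nu}+\eps^{-1}\|e^{(n)}-Pe^{(n)}\|_\nu\lesssim r^n\,\|\chi_w\|_{H^1}.
\]
The same holds for the discrete iteration if \(\chi_w\in\Woh\).
\end{corollary}

\begin{proof}
We have \(\ell(\varphi)=a(\chi_w,\varphi)-(\vg\chi_w,\BB\varphi)\). Since \(\Div u_w=0\) and
\(\int v_iv_j(|v|^2-5)\dM=0\), the function \(\vg\chi_w\) is orthogonal to \(\NN\) in \(L^2(\mathrm{d}M)\) for almost every
\(x\). In particular \(\ell(1)=0\). For \(\tilde f=f-\chi_w\), \eqref{eq:Dlow} gives
\[
\tfrac12D(\tilde f)\le a(\tilde f,\tilde f)=-\big(\vg\chi_w,\ \tilde f-P\tilde f+\sigma^{-1}\vg\tilde f\big)
\lesssim\|\vg\chi_w\|_{1/\sigma}\,D(\tilde f)^{1/2}.
\]
Thus \(D(\tilde f)\lesssim\eps\|\chi_w\|_{H^1}^2\). Now \(e^{(0)}\in Z\) and \(e^{(0)}-\tilde f\in\Wo\), so by
Theorem~\ref{thm:main} and \eqref{eq:crit},
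\[
D(e^{(n)})\le\|e^{(n)}\|_\star^2\le r^{2n}\|\tilde f\|_\star^2\lesssim\eps\,r^{2n}\|\chi_w\|_{H^1}^2 .
\]
The claim follows from \eqref{eq:Dlow} and \eqref{eq:coercive}. If \(\chi_w\in\Woh\), then \(\tilde f\) is an admissible
discrete test function, and the discrete proof is the same.
\end{proof}

\begin{remark}
The viscous stress and the heat flux are moments that vanish on \(\NN\), and they are of size \(\eps\) in the continuum
regime. Corollary~\ref{cor:wall} bounds their errors by \(C\eps r^n\). Theorem~\ref{thm:main} also provides a stopping
criterion. For \(n\ge1\) we have \(\|e^{(n+1)}\|_\star\le\frac r{1-r}\|f^{(n+1)}-f^{(n)}\|_\star\), and therefore
\[
D(e^{(n+1)})\lesssim D(f^{(n+1)}-f^{(n)}).
\]
The right-hand side can be evaluated from \eqref{eq:D}. In this measure, the false convergence of the
unaccelerated iteration \cite[\S2]{SZW} cannot occur.
\end{remark}

\section{An explicit rate for plane flows}\label{sec:slab}

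Let now \(\Omega=(0,L)\) and \(f=f(x_1,v)\) with \(v\in\R^3\), so that \(\vg f=v_1\partial_1f\). This setting includes the
Couette, Poiseuille and Fourier problems between parallel plates. The Knudsen number may be any measurable function
of \(x_1\) that is bounded above and away from zero. The space \(V_h\subset H^1(0,L)\) may be any finite dimensional
space containing the constants. The definitions of Section~\ref{sec:var} and the proofs of Section~\ref{sec:it} are
unchanged, and the coercivity they require is checked below. In this geometry a local interpolant suffices. We use
the weight \(|v_1|\), which is the analogue of the simple weight \(|\mu|\) in \cite{Schlottbom}.

\begin{theorem}\label{thm:slab}
Assume (A1) with \(\nu=1\) and \(\gamma\ge2/3\), which includes the BGK and Shakhov models, and let the reflection be
diffuse, \(Rf=\bar f\). Then
\[
\|G\|_\star\le\frac1{\sqrt2}\qquad\text{and}\qquad\|G_h\|_{\star,h}\le\frac1{\sqrt2}
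\]
for every \(L\), \(\eps\), \(V_h\) and \(Q_N\).
\end{theorem}

\begin{proof}
Let \(\Psi=(v_1,v_2,v_3,1,|v|^2-2)^\top\) and \(A_m=\int|v_1|^m\Psi\Psi^\top\dM\) for \(m=0,1,2\). The weighted average
\[
\Lambda h=\Psi^\top A_1^{-1}\int|v_1|\,\Psi h\dM
\]
is the orthogonal projection onto \(\NN\) in \(L^2(|v_1|\dM)\). As \(h\) ranges over the unit ball of
\(L^2(\mathrm{d}M)\), the vector \(y=\int|v_1|\Psi h\dM\) ranges over the ellipsoid \(y^\top A_2^{-1}y\le1\). For the unit
ball of \(L^2(v_1^2\dM)\) the ellipsoid is \(y^\top A_0^{-1}y\le1\). The squared norms of \(\Lambda\) on these two spaces
are therefore the largest eigenvalues of \(A_1^{-1}A_0A_1^{-1}A_2\) and of \(A_1^{-1}A_2A_1^{-1}A_0\). These
eigenvalues coincide, and we denote their value by \(C_\Lambda\).

With \(s=\sqrt{2/\pi}\), the moments \(\int|v_1|^m\dM\) for \(m=0,\dots,6\) are \(1,s,1,2s,3,8s,15\). The matrices \(A_m\) are
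block diagonal by parity. The block of \(v_1\) contributes the eigenvalue \(3\pi/8\), and those of \(v_2\) and \(v_3\)
contribute \(\pi/2\). The variable \(v_2^2+v_3^2-2\) has mean zero and variance four, so on the last block
\[
A_0=\begin{pmatrix}1&1\\1&7\end{pmatrix},\quad
A_1=s\begin{pmatrix}1&2\\2&12\end{pmatrix},\quad
A_2=\begin{pmatrix}1&3\\3&19\end{pmatrix},\quad
A_1^{-1}A_0A_1^{-1}A_2=\frac\pi{128}\begin{pmatrix}58&-46\\-1&67\end{pmatrix}.
\]
Hence
\[
C_\Lambda=\frac{\pi\,(125+\sqrt{265})}{256}<1.74<\frac{16}9 .
\]
A bounded projection on a Hilbert space, other than \(0\) and \(I\), has the same norm as its complement \cite{Szyld}.
So \(I-\Lambda\) also has squared norm \(C_\Lambda\) on both spaces.

For \(f\in\W\) let \(\chi=\Lambda f\). The map \(\Lambda\) acts only in \(v\), so it commutes with \(\partial_1\) and with
traces. It maps \(\W\) into \(H^1(0,L;\NN)\) and \(\Wh\) into \(\Woh\). We have \(f-\chi=(I-\Lambda)(f-Pf)\), and
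\(\gamma(2-\gamma)\ge8/9\). The bounds for \(I-\Lambda\), applied for each \(x_1\), and \eqref{eq:Kgap} give
\[
\|f-\chi\|_\sigma^2\le\tfrac98C_\Lambda\big(\|f\|_\sigma^2-\|Kf\|_\sigma^2\big),\qquad
\|v_1\partial_1(f-\chi)\|_{1/\sigma}^2\le C_\Lambda\|v_1\partial_1f\|_{1/\sigma}^2 .
\]
On each plate, \(\chi\) is the best approximation of \(f\) from \(\NN\) in the boundary norm, and \(\bar f\in\NN\). Since
\(Rf=\bar f\),
\[
|f-\chi|_\Gamma^2\le|f-\bar f|_+^2+|f-\bar f|_-^2\le2\Big(|f|_+^2-|Rf|_-^2+\tfrac12|f-Rf|_-^2\Big).
\]
Adding the three estimates and comparing with \eqref{eq:D} yields \eqref{eq:crit} with \(C_\star=2\).

These estimates also bound \(\|\partial_1\chi\|_{L^2}^2\) and \(|\chi(0)-\bar f(0)|^2\) by multiples of \(D(f)\). Thus
\(\|f-\bar f(0)\|_b^2\le CD(f)\), with \(C\) depending on \(L\) and \(\eps\). For \((f,1)=0\) the constant \(\bar f(0)\) is removed
as in Lemma~\ref{lem:coercive}, so \(a\) is coercive on such functions. Lemma~\ref{lem:crit} and
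Proposition~\ref{prop:disc} now give the theorem.
\end{proof}

\section{Conclusions}\label{sec:concl}

One transport sweep followed by one macroscopic solve reduces the error of the linearized Boltzmann equation in a
container with accommodating walls by a factor that is bounded away from one, uniformly in the Knudsen number. The
bound allows edges, corners and nonconvex walls, and it persists under conforming discretization on graded meshes.
For the variational scheme of Algorithm~\ref{alg}, the number of iterations needed for a given error reduction is
therefore bounded independently of the flow regime, which is the behavior sought in \cite{SuEtAl}.

Some questions remain. In three dimensions the rate depends on the domain through constants that we have not
evaluated, and the value \(1/\sqrt2\) for plane flows is an upper bound that we do not claim to be sharp. Our results
concern the convergence of the iteration with exact macroscopic solves, and not the discretization error. They do
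not cover upwind discretizations, the nonlinear equation, or GSIS with the closures and relaxation factors of
\cite{SZW,LiuEtAl}. The argument of Section~\ref{sec:it} only needs a sweep that is a Richardson step in an inner
product in which it is nonexpansive, together with a Galerkin correction. It may therefore be of use for other
discretizations and for gas mixtures.

\end{document}
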